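\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}[Lemma]{Theorem}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\hop}{\mathrm{hop}}
\newcommand{\exc}{\mathrm{excess}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title{Spatial Transportation Networks with Transfer Costs:\\ Sharp Constants and All Hop Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spread $n$ cities evenly over a square of area $n$, and ask for the shortest network in which the average journey takes $m$ hops. For $m=3$, Aldous showed that the length has order $n^{13/10}$ and conjectured a value for the constant. We find the exact constant, and do the same for every odd $m$. It is the minimum of an explicit functional of the hub density, and for $m=3$ it is smaller than the conjectured value. The lower bound holds for all networks, with no structure assumed. We also prove the scaling exponents predicted by Aldous for every $m$, and his conjecture on networks of length $O(n)$. For such networks over random points, the optimal average number of hops is $2\log_2\log n+O(1)$.
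\end{abstract}

\section{Introduction}

When each change of vehicle costs a traveller about as much time as the travel itself, a good network must offer routes with few stages. Aldous \cite{A} asked how much total length this requires. His main theorem says that, on $n$ evenly spread cities, an average of three hops requires length of order $n^{13/10}$, and that a hub and spoke network attains this order. He conjectured that hubs on a triangular lattice also give the best constant. He further predicted the exponents for more than three hops, and conjectured that his lower bound for networks of linear length could be doubled.

This paper settles the three questions. The main result is that, for any odd number of hops, a suitable hub and spoke network is optimal among all networks up to a factor $1+o(1)$.

\subsection{Some mathematical set-up}

We use the model of \cite{A}. A configuration $\bx^n$ consists of $n$ distinct \emph{cities} in $[0,n^{1/2}]^2$. In the \emph{random model} they are independent and uniform. A \emph{network} $G_n$ is a finite connected graph whose vertices are points of the plane and include the cities. Edges are line segments, and $\len(G_n)$ is the sum of their lengths.

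Traversing one edge is a \emph{hop}. The least number of hops between two cities has average $\hop(G_n)$, and its maximum is the \emph{hop-diameter}. Given a transfer cost $\Delta>0$, a route with $N\ge1$ hops takes time $\Delta(N-1)$ plus $n^{-1/2}$ times its length. Let $\exc(G_n)$ be the average, over pairs of cities $x,y$, of the least journey time minus $n^{-1/2}|x-y|$. In \cite{A} this is written $\mathrm{time}(G_n)-\dist(\bx^n)$. Averages are over all $n^2$ ordered pairs, with the diagonal contributing zero. Clearly
\begin{equation}\label{exhop}
\exc(G_n)\ge\Delta(\hop(G_n)-1).
\end{equation}

The exponents predicted in \cite[section 3.2]{A} are
\[
\theta(2k)=1+\frac1{2^{k+1}-2},\qquad \theta(2k+1)=1+\frac3{2^{k+3}-6},\qquad k\ge1 .
\]
They form the strictly decreasing sequence $\frac32,\frac{13}{10},\frac76,\frac{29}{26},\ldots$.

For a partition of the square into subsquares $\sigma$ of side $s_n$, put
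\[
D_{s_n}=\frac1{2n}\sum_\sigma\big|\,\mathrm{area}(\sigma)-|\bx^n\cap\sigma|\,\big| .
\]
Our equidistribution hypothesis is
\[
(E_m)\qquad D_{s_n}\to0\ \text{ for some }s_n=o(n^{\theta(m)-1}).
\]

\subsection{Statement of results}

Let $\mu_p$ be the integral of $|z|^p$ over the regular hexagon of unit area centered at the origin. Put $p_j=1/(2^j-1)$, so that $p_{j+1}=p_j/(2+p_j)$, and define
\[
a_1=1,\qquad b_j=a_j\mu_{p_j},\qquad
a_{j+1}=\Big(1+\frac{p_j}2\Big)\,b_j^{2/(2+p_j)}\Big(\frac2{p_j}\Big)^{p_{j+1}} .
\]
For measurable $\rho$ on $Q=[0,1]^2$, bounded away from $0$ and $\infty$, let
\[
F_k(\rho)=b_k\int_Q\rho^{-p_k/2}+\frac12\int_Q\!\int_Q|x-y|\,\rho(x)\rho(y)\,dx\,dy,
\qquad \beta_{2k+1}=\inf_\rho F_k(\rho).
\]
One should think of $\rho$ as the density of the top-level hubs. Lemma \ref{Lvar} shows that the minimizer is unique and is the limit of a geometrically convergent iteration.

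\begin{Theorem}\label{T1}
Let $m\ge3$ be odd.

(a) Under $(E_m)$ there are networks of hop-diameter at most $m$ with
\[
\exc(G_n)\le(m-1)\Delta+o(1),\qquad \len(G_n)\le(\beta_m+o(1))\,n^{\theta(m)} .
\]

(b) Under $(E_m)$, any networks with $\hop(G_n)\le m+o(1)$ satisfy
\[
\len(G_n)\ge(\beta_m-o(1))\,n^{\theta(m)} .
\]
By (\ref{exhop}), this applies whenever $\exc(G_n)\le(m-1)\Delta+o(1)$.

(c) In the random model, (a) and (b) hold with $\len$, $\hop$ and $\exc$ replaced by their expectations.

(d) If $c_1$ is the mean distance between two uniform points of $Q$, then
\[
\beta_3<5\cdot2^{-9/5}c_1^{1/5}\mu_1^{4/5}.
\]
\end{Theorem}

The right side in (d) is the constant proposed in \cite[Conjecture 2]{A}. So that conjecture is false, and the correct constant is
\[
\beta_3=\min_\rho\Big\{\mu_1\int_Q\rho^{-1/2}+\frac12\int_Q\!\int_Q|x-y|\,\rho(x)\rho(y)\,dx\,dy\Big\}.
\]

The next result gives orders of magnitude along the rest of the trade-off.

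\begin{Theorem}\label{T2}
For each $m\ge2$ there is a constant $C_m$ such that the following hold.

(a) Let $(\bx^n)$ be arbitrary. For odd $m$ there are networks with $\exc(G_n)\le(m-1)\Delta+o(1)$ and $\len(G_n)=O(n^{\theta(m)})$. For even $m$ and fixed $0<\eps\le1$ there are networks with
\begin{equation}\label{evenex}
\exc(G_n)\le(m-1)\Delta+\eps+o(1)
\end{equation}
and $\len(G_n)\le C_m\,\eps^{1-\theta(m)}n^{\theta(m)}$ for large $n$. In both cases the hop-diameter is at most $m$.

(b) Under $(E_m)$, if $\hop(G_n)\le m+1-\eps$ for a fixed $\eps>0$, then $\len(G_n)=\Omega(n^{\theta(m)})$.

(c) Let $m$ be even and $0<\eps\le\min(1,\Delta/4)$. Under $(E_m)$, condition (\ref{evenex}) forces $\len(G_n)\ge C_m^{-1}\eps^{1-\theta(m)}n^{\theta(m)}$ for large $n$.
\end{Theorem}

In particular, for even $m$, an excess of $(m-1)\Delta+o(1)$ forces $n^{-\theta(m)}\len(G_n)\to\infty$. The case $m=2$ of this divergence, without a rate in $\eps$, is in \cite{A}.

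Finally we turn to networks of linear length. Part (b) below is \cite[Conjecture 6]{A}.

\begin{Theorem}\label{T3}
(a) For arbitrary $(\bx^n)$ there are networks of length $O(n)$ and hop-diameter at most $2\log_2\log n+O(1)$.

(b) Suppose $D_{s_n}\to0$ for some $s_n\le\exp(\log^\alpha n)$, where $0<\alpha<1$. Then $\len(G_n)=O(n)$ implies $\hop(G_n)\ge2(1-\alpha-o(1))\log_2\log n$.

(c) For each $C$ there is $C'$ such that, in the random model, with probability tending to $1$, every network of length at most $Cn$ has $\hop(G_n)\ge2\log_2\log n-C'$.
\end{Theorem}

\subsection{Discussion}

After \cite{A}, the closest work concerns where to put hubs once the pattern of connections has been prescribed. Carlsson and Jia \cite{CJ} find asymptotically optimal or near-optimal placements for several backbones, including stars, complete graphs and a multilevel scheme. They use honeycombs of varying density. Buttazzo, Guarino Lo Bianco and Oliviero \cite{BGO} study functionals of the form $F_k$ for completely interconnected airports, and derive the first-order condition. So the functional and the idea behind Theorem \ref{T1}(a) are not new, and (d) is a short step from them.

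Our main contribution is Theorem \ref{T1}(b), where no pattern is prescribed. A city may have several spokes, and then the hubs need not be completely interconnected. This possibility recurs at every level of a hierarchy, and we must show that it saves nothing to first order. The proof has three steps. First, almost every route in a competitive network passes through a fixed sequence of length scales. Second, the number of long edges between two regions is at least the product of two fractional covering numbers. This adapts a standard argument for covers of product set systems; see \cite{MP,L}. Third, fractional hubs are no more efficient than whole ones. For this we prove a weighted extension (Lemma \ref{Lmom}) of Fejes T\'oth's theorem on sums of moments \cite{FT,G}.

The even exponents have appeared in a related problem. Clementi et al.\ \cite{C} determine the order of the shortest spanning tree of depth $k$ on random points, which in our scaling is $n^{\theta(2k)}$. Theorem \ref{T2}(b) allows extra vertices and cycles, constrains only an average, and includes odd $m$. Our counting estimates iterate the one used for three hops in \cite{A}, and the hierarchical constructions refine those described there. The square-root spacing of junctions in Theorem \ref{T2}(a) is familiar from Steiner spanners \cite{LS}.

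\section{Proofs}

\subsection{Scaling and equidistribution}

Rescale so that the cities lie in $Q$, and let $L=n^{-1/2}\len(G_n)$ be the rescaled length. For $m=2k$ or $m=2k+1$ define
\[
\Lambda=n^{\theta(m)-1/2},\qquad r_0=n^{-1/2},\qquad r_{j+1}=\Lambda r_j^2 .
\]
Then $r_{j+1}/r_j=\Lambda r_j=n^{2^j(\theta(m)-1)}$. Substituting the value of $\theta(m)$ gives
\begin{equation}\label{rk}
r_k=1\quad(m=2k),\qquad r_k^{-4}=\Lambda\quad(m=2k+1).
\end{equation}

Let $X,Y$ be independent uniformly chosen cities, and let $H$ be the least number of hops between them. Thus $\Ex H=\hop(G_n)$. Write $D=D_{s_n}$ and $s=\sqrt2\,s_nn^{-1/2}$, so that $(E_m)$ says $D\to0$ and $s=o(r_1)$. As in \cite{A}, a maximal coupling of subsquares gives uniform points $U,U'$ of $Q$ such that $(X,U)$ and $(Y,U')$ are i.i.d.\ and
\begin{equation}\label{couple}
\Pr(|X-U|>s)\le D .
\end{equation}
In particular
\begin{equation}\label{near}
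\Pr(|X-Y|\le t)\le D+\pi(t+s)^2 .
\end{equation}
In the random model each subsquare count has variance at most $s_n^2$, so $\Ex D\le1/(2s_n)$. There we fix any $s_n\to\infty$ with $s=o(r_1)$.

\subsection{How far a route can go}

Let $\ell(v)$ be the length of the longest edge at a vertex $v$. Take radii $t_1,\ldots,t_k$ with $t_1\ge s$ and $t_{j+1}\ge2t_j$. Call a city $x$ \emph{confined} if $\ell(x)\le t_1$ and, for each $1\le j<k$, every vertex $v$ within distance $3t_j$ of $x$ has $\ell(v)\le t_{j+1}$.

\begin{Lemma}\label{Lconf}
(i) $\displaystyle\Pr(X\text{ is not confined})\le D+\frac{2L}{nt_1}+32\pi L\sum_{j=1}^{k-1}\frac{t_j^2}{t_{j+1}}$.

(ii) Any route $x=v_0,v_1,\ldots$ from a confined city has $\ell(v_{j-1})\le t_j$ and $|v_j-x|\le2t_j$ for $1\le j\le k$.

(iii) If such a route has $\ell(v_j)\le t_j$ for some $1\le j\le k$, then $\ell(v_k)\le t_k$.
\end{Lemma}

\begin{proof}
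At most $2L/t$ vertices have $\ell(v)>t$. This gives $\Pr(\ell(X)>t_1)\le2L/(nt_1)$. If $|X-U|\le s$ and the $j$th condition fails, then $U$ lies in one of at most $2L/t_{j+1}$ discs of radius $4t_j$. This proves (i).

Part (ii) follows by induction, since $2t_j+t_{j+1}\le2t_{j+1}$. For (iii), suppose $j<k$ and $\ell(v_j)\le t_j$. Then $|v_{j+1}-x|\le3t_j$, so $\ell(v_{j+1})\le t_{j+1}$, and we repeat.
\end{proof}

By (ii), confined cities joined by at most $2k$ hops are within distance $4t_k$. Hence
\begin{equation}\label{H2k}
\Pr(H\le2k)\le2\Pr(X\text{ is not confined})+\Pr(|X-Y|\le4t_k).
\end{equation}

\begin{Lemma}\label{Lhop}
Let $m\ge2$, $0<\delta<1$ and $s=o(r_1)$. For large $n$, every configuration and network satisfy
\[
\Pr(H\le m)\le C\Big(\frac L{\delta\Lambda}+\delta^2+D\Big),
\]
where $C$ depends only on $m$.
\end{Lemma}

\begin{proof}
For $m=2k$, take $t_j=r_j$ for $j<k$ and $t_k=\delta$. Combine Lemma \ref{Lconf}(i) with (\ref{rk}), (\ref{near}) and (\ref{H2k}).

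For $m=2k+1$, take $t_j=r_j$ for all $j\le k$. By Lemma \ref{Lconf}(i) and (\ref{near}), it is enough to consider the event that $X,Y$ are confined, $|X-Y|>2\delta$ and $H\le m$. For large $n$ this forces $H=m$. The middle edge of the route then has length at least $\delta$, and its ends are within $2r_k$ of $X$ and $Y$ respectively. There are at most $2L/\delta$ directed edges this long. So by (\ref{couple}) the event has probability at most $2D+(2L/\delta)(9\pi r_k^2)^2$, and we apply (\ref{rk}).
\end{proof}

We will use the following consequence:
\begin{equation}\label{few}
\text{under $(E_m)$, if $L=O(\Lambda)$ then }\Pr(H<m)\to0 .
\end{equation}
For $m\ge3$, apply Lemma \ref{Lhop} to $m-1$, use $\theta(m)<\theta(m-1)$, and let $\delta\to0$. For $m=2$ we have $\Lambda=n$, and we use $\Pr(H\le1)\le\Pr(|X-Y|\le\delta)+2L/(\delta n^2)$.

\subsection{Proof of Theorem \ref{T1}(a) and (d)}

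Let $m=2k+1$. We first solve the variational problem, including a stability property needed for the lower bound. For a symmetric kernel $\delta(x,y)\ge0$, write $F_k^\delta$ for $F_k$ with $|x-y|$ replaced by $\delta(x,y)$.

\begin{Lemma}\label{Lvar}
$F_k$ has a minimizer $\rho_*$, unique up to null sets, which is continuous, positive and not constant. If $\delta_J(x,y)\to|x-y|$ uniformly, then $\liminf_J\inf_\rho F_k^{\delta_J}(\rho)\ge\beta_m$.
\end{Lemma}

\begin{proof}
Write $q=p_k/2$ and $b=b_k$. The map
\[
g\mapsto\frac1{1+q}\log\frac{qb}{\int_Q|\cdot-y|\,e^{g(y)}dy}
\]
contracts $C(Q)$ by the factor $1/(1+q)$ in the supremum norm. Call its fixed point $\log\rho_*$. Then
\begin{equation}\label{EL}
qb\,\rho_*(x)^{-1-q}=\int_Q|x-y|\,\rho_*(y)\,dy .
\end{equation}
The integral $\int_Q|x-y|\,dy$ is twice as large at a corner as at the center, so $\rho_*$ is not constant.

Given $\delta$, let $\xi(x)$ be the ratio of $\int\delta(x,y)\rho_*(y)dy$ to the right side of (\ref{EL}). Write $\rho=\rho_*e^g$, and use $e^{g(x)+g(y)}\ge1+g(x)+g(y)$ together with (\ref{EL}). This gives
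\begin{align*}
F_k^\delta(\rho)&\ge\frac12\iint\delta\,\rho_*\rho_*+b\int\rho_*^{-q}\,(e^{-qg}+\xi qg)\\
&\ge\frac12\iint\delta\,\rho_*\rho_*+b\int\rho_*^{-q}\,(\xi-\xi\log\xi).
\end{align*}
If $\delta=|x-y|$ then $\xi=1$, the last line is $F_k(\rho_*)$, and equality requires $g=0$ almost everywhere. If $\delta=\delta_J$ then $\xi\to1$ uniformly, so the last line tends to $F_k(\rho_*)$.
\end{proof}

Over constant $\rho$, the minimum of $F_1(\rho)=\mu_1\rho^{-1/2}+\frac12c_1\rho^2$ is $5\cdot2^{-9/5}c_1^{1/5}\mu_1^{4/5}$. Since $\rho_*$ is not constant, (d) follows.

The constants $a_j,b_j$ were defined so that, for $\lambda>0$,
\begin{equation}\label{leg}
\min_{\rho>0}\big(b_j\rho^{-p_j/2}+\lambda\rho\big)=a_{j+1}\lambda^{p_{j+1}},
\quad\text{attained at }\ \hat\rho_j(\lambda)=\Big(\frac{p_jb_j}{2\lambda}\Big)^{2/(2+p_j)} .
\end{equation}
Here $\lambda$ plays the role of the price of a hub at level $j$.

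To prove (a), fix $\eps>0$. We choose hub sets $V_k,\ldots,V_1\subset Q$ in that order, and write $f_j(z)=\dist(z,V_j)/r_j$. Put
\[
\rho_k=\rho_*,\qquad \rho_j=\hat\rho_j(f_{j+1}+\eps)\quad(j<k).
\]
Tile $Q$ by congruent squares, with side of order $\sqrt{r_jr_{j+1}}$ if $j<k$ and $\sqrt{r_k}$ if $j=k$. Inside each tile let $V_j$ be a triangular lattice of density $r_j^{-2}\rho_j(z)$, where $z$ is the center of the tile.

By downward induction, $\rho_j$ is bounded away from $0$ and $\infty$ and $f_j$ is bounded, uniformly in $n$. Since $f_{j+1}$ is $r_{j+1}^{-1}$-Lipschitz, both $f_{j+1}$ and $\rho_j$ vary by $o(1)$ on a tile of level $j<k$. The same holds for $\rho_k$ at level $k$, by continuity. Regular hexagonal Voronoi cells fill all but a proportion $o(1)$ of each tile, so
\begin{equation}\label{place}
\int_Qf_j^{p_j}=\mu_{p_j}\int_Q\rho_j^{-p_j/2}+o(1).
\end{equation}

Let $V_0$ be the set of cities. Join each point of $V_{j-1}$ to a nearest point of $V_j$, and let $L_j$ be the total length of these edges. Also join every pair in $V_k$. Any two cities $x,y$ now have a route with at most $m$ hops and length $|x-y|+O(r_k)$. This gives the bound on excess.

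By (\ref{couple}) and (\ref{place}),
\[
L_1/\Lambda=\Ex f_1(X)\le b_1\int\rho_1^{-1/2}+O(D)+o(1).
\]
For $1\le j<k$ we have $L_{j+1}/\Lambda=r_j^2\sum_{v\in V_j}f_{j+1}(v)=\int f_{j+1}\rho_j+o(1)$. So by (\ref{leg}) and (\ref{place}),
\begin{align*}
b_j\int\rho_j^{-p_j/2}+\frac{L_{j+1}}\Lambda
&\le a_{j+1}\int(f_{j+1}+\eps)^{p_{j+1}}+o(1)\\
&\le b_{j+1}\int\rho_{j+1}^{-p_{j+1}/2}+a_{j+1}\eps^{p_{j+1}}+o(1).
\end{align*}
By (\ref{rk}), the edges within $V_k$ have total length $\Lambda\big(\frac12\iint|x-y|\rho_*\rho_*+o(1)\big)$. Adding these estimates,
\begin{equation}\label{upper}
L/\Lambda\le\beta_m+\sum_{j=2}^ka_j\eps^{p_j}+O(D)+o(1),
\end{equation}
uniformly over configurations. Letting $\eps\to0$ slowly enough proves (a).

\subsection{A weighted moment inequality}

We use the following theorem of Fejes T\'oth \cite{FT}, in the form stated and proved in \cite{G}.
\begin{quote}
Let $f:[0,\infty)\to\mathbb R$ be nondecreasing, $T$ a square of area $|T|$, and $P$ a set of $N\ge1$ points in the plane. Then $\int_Tf(\dist(z,P))\,dz\ge N\Phi(|T|/N)$, where $\Phi(a)$ is the integral of $f(|z|)$ over the regular hexagon of area $a$ centered at the origin.
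\end{quote}
Let $R$ be the circumradius of the regular hexagon of unit area. Then $R^2=2/(3\sqrt3)$, so $R<\frac58$ and $\pi R^2<1.21$. In the next lemma a hub may be bought at a fraction $w$ of the full price, but distances to it are then multiplied by $\omega(w)$.

\begin{Lemma}\label{Lmom}
Suppose that either

(i) $0<p\le\frac13$, weights lie in $(0,1]$, and $\omega(w)=1/w$; or

(ii) $p=1$, weights lie in $[\frac12,1]$, and $\omega(w)=1+\frac43(1-w)$.

\noindent Then for any square $T$ and any finite, possibly empty, set of points $u$ with weights $w_u$,
\[
\int_T\min\Big(R,\ \min_u\omega(w_u)|z-u|\Big)^p\,dz+\frac{p\mu_p}2\sum_uw_u\ \ge\ \Big(1+\frac p2\Big)\mu_p|T| .
\]
\end{Lemma}

\begin{proof}
Write $\mu=\mu_p$. First suppose all weights equal $1$, and take $f(r)=\min(R,r)^p$. The derivative $\Phi'(a)$ is the mean of $f(|z|)$ over the boundary of the hexagon, so $\Phi$ is convex. Also $\Phi(a)=\mu a^{1+p/2}$ for $a\le1$. The tangent at $a=1$ gives $\Phi(a)\ge(1+\frac p2)\mu a-\frac p2\mu$, and Fejes T\'oth's theorem gives the result. For the empty set, use $R^p\ge\Phi'(1)=(1+\frac p2)\mu$.

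For general weights, partition $T$ into the set where the minimum equals $R$ and cells on which it is attained by the various $u$. Consider a point $u$ of weight $w$. Let $a$ be the area of its cell and $M$ the integral of $|z-u|^p$ over the cell. Its contribution to the left side is $c=\omega(w)^pM+\frac p2\mu w$. We claim that
\begin{equation}\label{dich}
c\ge M+\tfrac p2\mu\qquad\text{or}\qquad c\ge R^pa .
\end{equation}
Given this, raise to $1$ the weight of every point satisfying the first inequality, and delete the other points. This does not increase the left side, so the lemma follows from the case of unit weights.

To prove (\ref{dich}), let $\kappa=\frac2{2+p}\pi^{-p/2}$ be the integral of $|z|^p$ over the centered disc of unit area. Discs minimize this integral for given area, so $M\ge\kappa a^{1+p/2}$ and $\mu\ge\kappa$.

\emph{Case (i).} If $M\ge\mu/2$, then $Mw^{-p}+\frac p2\mu w$ is nonincreasing in $w\in(0,1]$, and the first inequality holds. Suppose $M<\mu/2$, and put $t=p/(2+p)\le\frac17$. The weighted arithmetic-geometric mean inequality and the fact that $\frac1{1+p}\le1-t$ give
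\begin{align*}
c&\ge(1+p)M^{\frac1{1+p}}(\mu/2)^{\frac p{1+p}}\ \ge\ (1+p)M^{1-t}(\mu/2)^t\\
&\ge(1+p)\,2^{-t}\kappa a\ =\ (1+t)\,2^{-t}\pi^{-p/2}a .
\end{align*}
This is at least $R^pa$, because $\frac p2=\frac t{1-t}\le\frac76t$ and
\[
\log(1+t)-t\log2\ \ge\ \big(1-\tfrac1{14}-\log2\big)t\ >\ 0.235\,t\ >\ \tfrac76t\cdot0.2\ >\ \tfrac p2\log(\pi R^2).
\]

\emph{Case (ii).} For fixed $M$, the quantity $c$ is affine in $w$, so it is at least the smaller of its two endpoint values. At $w=1$ it equals $M+\mu/2$. At $w=\frac12$ it is
\[
\tfrac53M+\tfrac14\mu\ \ge\ \kappa\big(\tfrac56a^{3/2}+\tfrac56a^{3/2}+\tfrac14\big)\ \ge\ 3\kappa\big(\tfrac{25}{144}\big)^{1/3}a\ =\ \pi^{-1/2}\big(\tfrac{25}{18}\big)^{1/3}a .
\]
This is at least $Ra$, since $(25/18)^{1/3}>1.1>\pi^{1/2}R$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}(b) and (c)}

Let $m=2k+1$. By passing to a subsequence we may assume that $L/\Lambda$ has a finite limit. We must show that this limit is at least $\beta_m$.

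\medskip\noindent\emph{Step 1: finding a hierarchy.}
By (\ref{few}) and the hypothesis $\Ex H\le m+o(1)$, we have $\Pr(H=m)\to1$. Take $t_j=r_j(\log n)^{3^j}$. Then $t_k\to0$, and by Lemma \ref{Lconf}(i), $X$ is confined with probability tending to $1$. Partition the vertices of $G_n$ into
\[
V_0=\{\ell\le t_1\},\qquad V_j=\{t_j<\ell\le t_{j+1}\}\quad(1\le j<k),\qquad V_k=\{\ell>t_k\}.
\]
Since $|V_j|\le2L/t_j$,
\begin{equation}\label{count}
r_{j-1}^2|V_j|\to0,\qquad1\le j\le k .
\end{equation}
Let $L_j$ be the total length of the edges between $V_{j-1}$ and $V_j$, and $L_{\rm top}$ that of the edges within $V_k$. These classes of edges are disjoint.

For a city $x$, let $S(x)$ be the set of endpoints of routes $x=v_0,\ldots,v_k$ with $v_j\in V_j$ for every $j$. Call cities $x,y$ \emph{linked} if an edge joins $S(x)$ to $S(y)$.

Suppose $x,y$ are confined, $|x-y|>5t_k$, and $v_0,\ldots,v_m$ is a route from $x$ to $y$. By Lemma \ref{Lconf}(ii) its middle edge is longer than $t_k$. By (iii) we then have $\ell(v_j)>t_j$ for $1\le j\le k$, and so by (ii) $v_j\in V_j$ for $0\le j\le k$. The same holds from the other end. Therefore
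\begin{equation}\label{linked}
\Pr(X,Y\text{ are linked})\to1 .
\end{equation}

\medskip\noindent\emph{Step 2: counting long edges.}
Fix $J\ge4$ and divide $Q$ into $J^2$ congruent open squares. For each such square $A$, let $C_A$ be the set of confined cities in $A$ at distance more than $2t_k$ from its boundary. Then $|C_A|/n\to J^{-2}$, and $S(x)\subset A$ for $x\in C_A$. By (\ref{linked}) we can choose positive $\eta_n\to0$ so that, for all $A\ne B$, at most a proportion $\eta_n^2$ of the pairs in $C_A\times C_B$ are not linked.

Call $w:V_k\cap A\to[0,1]$ a \emph{cover} of $A$ if $\sum_{h\in S(x)}w(h)\ge1$ for all but at most $\eta_n|C_A|$ cities $x\in C_A$. Let $\tau_A$ be the least total weight of a cover. For large $n$ the covers form a nonempty compact set, since $w\equiv1$ is one, and $\tau_A\ge1$. We claim that the number $e(A,B)$ of edges between $V_k\cap A$ and $V_k\cap B$ satisfies
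\begin{equation}\label{prod}
e(A,B)\ge\tau_A\tau_B .
\end{equation}

By Markov's inequality, all but at most $\eta_n|C_B|$ cities $y\in C_B$ are linked to all but at most $\eta_n|C_A|$ cities of $C_A$. For such $y$, the indicator of the neighbors of $S(y)$ in $V_k\cap A$ is a cover of $A$. Hence $\sum_{h\in S(y)}\deg_A(h)\ge\tau_A$, where $\deg_A(h)$ counts the neighbors of $h$ in $V_k\cap A$. It follows that $\min(1,\deg_A(\cdot)/\tau_A)$ is a cover of $B$. Its total weight is at most $e(A,B)/\tau_A$, which proves (\ref{prod}).

Let $\sigma_n$ be the step function equal to $r_k^2\tau_A/|A|$ on $A$. Let $\delta_J(x,y)$ be the distance between the squares containing $x$ and $y$. By (\ref{prod}) and (\ref{rk}),
\begin{equation}\label{top}
L_{\rm top}/\Lambda\ge\frac12\iint\delta_J(x,y)\,\sigma_n(x)\sigma_n(y)\,dx\,dy .
\end{equation}

\medskip\noindent\emph{Step 3: the shorter edges.}
Let $W_k:V_k\to[0,1]$ agree with a minimum cover in each square and vanish elsewhere. Working downwards, define
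\[
W_{j-1}(v)=\min\Big(1,\sum_{u\in V_j,\ u\text{ adjacent to }v}W_j(u)\Big),\qquad v\in V_{j-1}.
\]
By induction $W_0(x)\ge\min(1,\sum_{h\in S(x)}W_k(h))$ for each city $x\in V_0$. So all but $o(n)$ cities lie in $V_0$ and have $W_0=1$.

Say that functions $\lambda_n:Q\to[0,\infty)$ \emph{vary slowly at scale $r$} if they are uniformly bounded and there are tilings of $Q$ by congruent open squares such that (side length)$/r\to\infty$ and the largest oscillation of $\lambda_n$ on a tile tends to $0$.

\begin{Lemma}\label{Lprice}
If $1\le j\le k$ and $\lambda_n$ varies slowly at scale $r_j$, then
\[
\frac{L_1+\cdots+L_j}\Lambda+r_j^2\sum_{u\in V_j\cap Q}\lambda_n(u)W_j(u)\ \ge\ a_{j+1}\int_Q\lambda_n^{p_{j+1}}-o(1).
\]
\end{Lemma}

\begin{proof}
For a tile $T$ put $\lambda_T=\inf_T\lambda_n$. Fix $\eps>0$ and ignore tiles with $\lambda_T<\eps$. They contribute at most $a_{j+1}\eps^{p_{j+1}}+o(1)$ to the right side, and at the end we let $\eps\to0$.

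On each remaining tile we use the unit of length $d=r_j\,\hat\rho_j(\lambda_T)^{-1/2}$. The ratio $d/r_j$ is bounded away from zero, and is at most some constant $K$. Writing $p=p_j$, we have from (\ref{leg})
\begin{equation}\label{unit}
a_j\Big(\frac d{r_j}\Big)^p\,\frac{p\mu_p}2\,d^2=\lambda_Tr_j^2,\qquad
a_j\Big(\frac d{r_j}\Big)^p\Big(1+\frac p2\Big)\mu_p=a_{j+1}\lambda_T^{p_{j+1}} .
\end{equation}
Let $T^-$ be the square obtained by removing from $T$ a border of width $Kr_j$. These borders have total area $o(1)$. We now argue by induction on $j$.

\smallskip\emph{The case $j=1$.}
For a city $x\in V_0$, let $c(x)$ be the total length of its edges to $V_1$. Put $c(x)=0$ for other cities. Then $L_1/\Lambda\ge\Ex c(X)/r_1$. Call $u\in V_1$ \emph{heavy} if $W_1(u)\ge\frac12$, and \emph{light} otherwise. For a given tile, with $\omega$ as in Lemma \ref{Lmom}(ii), put
\begin{align*}
\varphi(z)&=\min\Big(R,\ \min_{u\text{ heavy}}\omega(W_1(u))\,|z-u|/d\Big),\\
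g(z)&=\sum_{u\text{ light}}\big(\tfrac56W_1(u)-|z-u|/d\big)_+ .
\end{align*}
We claim that every city with $W_0(x)=1$ satisfies
\begin{equation}\label{city}
c(x)/d+g(x)\ge\varphi(x).
\end{equation}
The left side is at least the sum of $|x-u|/d$ over the heavy neighbors of $x$, plus $\frac56$ times the total weight of its light neighbors. There are three possibilities.
\begin{itemize}
\item With no heavy neighbor, this is at least $\frac56>R$.
\item With exactly one heavy neighbor $u$, of weight $w$, it is at least $|x-u|/d+\frac56(1-w)$. If $|x-u|/d\le R$, this is at least $\omega(w)|x-u|/d$, because $\frac43R<\frac56$. Otherwise it exceeds $R$.
\item With two or more heavy neighbors, it is at least $2|x-u|/d$ for the nearest one, and $\omega\le\frac53$.
\end{itemize}
This proves (\ref{city}).

Next we pass from cities to area. Let $\mathcal B$ be the event that $|X-U|>s$ or that $W_0(X)=1$ fails. Then $\Pr(\mathcal B)\to0$. The function $\varphi$ is $(2/d)$-Lipschitz. For $0\le w\le\frac12$ and $y\ge0$ we have $(\frac56w-y)_+\le2w(\frac5{12}-y)_+$. Also $\frac5{12}+s/d\le\frac37$ for large $n$, uniformly over tiles. So (\ref{city}) and $\varphi<1$ give
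\[
\frac{c(X)}d+\sum_{u\text{ light}}2W_1(u)\Big(\frac37-\frac{|U-u|}d\Big)_+\ \ge\ \varphi(U)-\frac{2s}d-1_{\mathcal B}.
\]
When $U\in T^-$, vertices outside $T$ affect neither the sum nor $\varphi(U)$. Moreover
\[
\int_{\mathbb R^2}2\big(\tfrac37-|z|\big)_+dz=\frac{18\pi}{343}<\frac1{3\sqrt\pi}\le\frac{\mu_1}2 .
\]
Integrate over the event $U\in T^-$, and apply Lemma \ref{Lmom}(ii), in units of $d$, to $T^-$ and the heavy vertices in $T$. We obtain
\[
\Ex\Big[\frac{c(X)}d;\,U\in T^-\Big]+\frac{\mu_1}2d^2\sum_{u\in V_1\cap T}W_1(u)\ \ge\ \frac32\mu_1|T^-|-\frac{2s}d|T|-\Pr(\mathcal B,\,U\in T).
\]
Multiply by $d/r_1$, use (\ref{unit}), and sum over tiles. The last two terms total at most $2s/r_1+K\Pr(\mathcal B)=o(1)$. This proves the case $j=1$.

\smallskip\emph{The case $j\ge2$.}
Now $p=p_j\le\frac13$. Define
\[
f(z)=\min\Big(K,\ \min_{u\in V_j,\ W_j(u)>0}\frac{|z-u|}{r_jW_j(u)}\Big).
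\]
We want to use $f$ as the price at level $j-1$, but very small weights may prevent it from varying slowly. By (\ref{count}) we can choose $\zeta_n\le1$ with
\[
\zeta_nr_j/r_{j-1}\to\infty,\qquad\zeta_n^2r_j^2|V_j|\to0 .
\]
Define $\tilde f\le f$ by replacing $W_j(u)$ with $\max(W_j(u),\zeta_n)$ in the denominator. Then $\tilde f$ is $(\zeta_nr_j)^{-1}$-Lipschitz, so it varies slowly at scale $r_{j-1}$. It equals $f$ outside the discs of radius $K\zeta_nr_j$ around $V_j$, which have total area $o(1)$.

For $v\in V_{j-1}$ and $u\in V_j$ we have $|v-u|\ge r_j\tilde f(v)W_j(u)$. Summing over edges and using $r_j/\Lambda=r_{j-1}^2$,
\[
L_j/\Lambda\ge r_{j-1}^2\sum_{v\in V_{j-1}}\tilde f(v)W_{j-1}(v).
\]
The induction hypothesis, applied to $\tilde f$, now gives
\begin{equation}\label{ind}
(L_1+\cdots+L_j)/\Lambda\ge a_j\int_Q\tilde f^{\,p}-o(1)=a_j\int_Qf^p-o(1).
\end{equation}
Vertices outside a tile $T$ do not affect $f$ on $T^-$, and $K\ge Rd/r_j$. So Lemma \ref{Lmom}(i), in units of $d$, together with (\ref{unit}), yields
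\[
a_j\int_{T^-}f^p+\lambda_Tr_j^2\sum_{u\in V_j\cap T}W_j(u)\ \ge\ a_{j+1}\lambda_T^{p_{j+1}}|T^-| .
\]
Sum over tiles and combine with (\ref{ind}).
\end{proof}

\noindent\emph{Conclusion.}
Apply Lemma \ref{Lprice} with $j=k$ and any fixed $\lambda\ge0$ that is constant on each of the $J^2$ squares. It gives
\begin{equation}\label{low}
(L_1+\cdots+L_k)/\Lambda\ge\int_Q\big(a_{k+1}\lambda^{p_{k+1}}-\lambda\sigma_n\big)-o(1).
\end{equation}
The left side is bounded. Taking $\lambda$ to be a large multiple of $1_A$ shows that $\sigma_n$ stays bounded away from $0$ on each square $A$. Since $J\ge4$, every square is at positive distance from some other square, so (\ref{top}) shows that $\sigma_n$ is also bounded above. Along a subsequence, then, $\sigma_n$ converges to a positive finite step function $\sigma$.

Choose $\lambda$ so that $\hat\rho_k(\lambda)=\sigma$. By (\ref{leg}), the right side of (\ref{low}) tends to $b_k\int\sigma^{-p_k/2}$. Adding (\ref{top}),
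\[
\lim L/\Lambda\ge F_k^{\delta_J}(\sigma).
\]
Letting $J\to\infty$ and using Lemma \ref{Lvar} proves (b).

For (c), the upper bound follows by taking expectations in (\ref{upper}). For the lower bound, take a subsequence along which $\Ex L/\Lambda$ has a finite limit. Average Lemma \ref{Lhop}, with $m-1$ in place of $m$, over configurations. As in (\ref{few}), this gives $\Ex(m-\hop(G_n))_+\to0$. Since $\Ex\,\hop(G_n)\le m+o(1)$, it follows that $\hop(G_n)\to m$ in probability. Along a further subsequence, $\hop(G_n)\to m$ and $D\to0$ almost surely. Part (b), whose proof applies along subsequences, and Fatou's lemma finish the proof.

\subsection{Proof of Theorem \ref{T2}}

(a) For $m=2k+1$, let $V_0$ be the set of cities and let $V_j$ be a square grid in $Q$ of spacing $r_j$, for $1\le j\le k$. Connect these sets as in Theorem \ref{T1}(a). The length is $O(\sum_jr_j/r_{j-1}^2+r_k^{-4})=O(\Lambda)$, and the excess is at most $(m-1)\Delta+O(r_k)$.

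For $m=2k$, put $\Lambda'=\eps^{-p_k/2}\Lambda=\eps^{1-\theta(m)}\Lambda$, and define $r_0'=r_0$ and $r_{j+1}'=\Lambda'(r_j')^2$. Then $r_k'=\eps^{-1/2}$ and $r_{k-1}'\to0$. Build levels $0,\ldots,k-1$ as above with spacings $r_j'$. This uses length $O(\Lambda')$.

For each integer $i\ge0$ with $2^{-i}\ge\eps$, draw the horizontal and vertical lines at multiples of $2^{-i}$. Place junctions along them at spacing $(\eps2^{-i})^{1/2}$. Join each $z\in V_{k-1}$ to all these junctions within distance $11\cdot2^{-i}$. The length used at $z$ is $O(\sum_i\eps^{-1/2}2^{-3i/2})=O(r_k')$. So the total is $O(r_k'/(r_{k-1}')^2)=O(\Lambda')$, with a constant not depending on $\eps$.

Consider $z,z'\in V_{k-1}$ at distance $d$. If $d\ge10\eps$, choose $i$ with $5\cdot2^{-i}\le d<10\cdot2^{-i}$. The middle third of the segment $zz'$ meets a line of level $i$. Within distance $\gamma=\frac12(\eps2^{-i})^{1/2}\le d/10$ of the meeting point there is a junction, and it is adjacent to both $z$ and $z'$. Its projection on the segment is at least $d/5$ from each end. So the route through it has length at most $d+5\gamma^2/d\le d+\eps$.

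If $d<10\eps$, take the largest $i$ and a junction within $2^{-i}<2\eps$ of $z$. It is also adjacent to $z'$, and the route through it has length at most $d+4\eps$. Hence the excess is at most $(m-1)\Delta+4\eps+o(1)$. Replace $\eps$ by $\eps/4$.

\medskip
(b) Since $\Ex H\ge(m+1)\Pr(H>m)$, we have $\Pr(H\le m)\ge\eps/(m+1)$. Apply Lemma \ref{Lhop} with $\delta$ small.

\medskip
(c) Let $m=2k$, and suppose $L\le\gamma\Lambda$ along a subsequence, for some constant $\gamma>0$. Let $N\ge H$ be the number of hops on a fastest route from $X$ to $Y$. Let $Z$ be its \emph{detour}, that is, its length minus $|X-Y|$. By (\ref{few}) and (\ref{evenex}),
\[
\Ex\big[\Delta(N-m)_++Z\big]\le\eps+o(1).
\]
Since $\Delta\ge4\eps$, Markov's inequality gives $\Pr(N=m,\ Z\le4\eps)\ge\frac34-o(1)$.

Put $t_j=(C_0\gamma)^{2^j-1}r_j$, so that $t_j^2/t_{j+1}=1/(C_0\gamma\Lambda)$. If $k\ge2$, apply Lemma \ref{Lconf} with radii $t_1,\ldots,t_{k-1}$. For a suitable $C_0=C_0(k)$ and large $n$, the city $X$ is confined with probability at least $\frac{19}{20}$. If $k=1$, regard every city as confined. Also $\Pr(|X-Y|\le\frac15)\le\frac\pi{25}+o(1)$.

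So for large $n$, with probability at least $\frac12$, the cities $X,Y$ are confined, are more than $\frac15$ apart, and are joined by an $m$-hop route with detour at most $4\eps$. By symmetry, with probability at least $\frac14$ there is such a route whose central vertex $h$ has $|X-h|>\frac1{10}$. The vertex $v$ preceding $h$ then satisfies
\[
|v-X|\le2t_{k-1}=o(1),\qquad|v-h|\ge\tfrac1{20},\qquad|v-h|+|h-Y|-|v-Y|\le4\eps .
\]

For such an edge, consider $\Gamma=\{y\in Q:|v-h|+|h-y|-|v-y|\le5\eps\}$. For $y\in\Gamma$, write $a=|v-h|$ and $t=|h-y|$, and let $\phi\in[-\pi,\pi]$ be the angle through which the path $v,h,y$ turns. Then $a+t\le7$, and the cosine rule gives
\[
5\eps\ \ge\ \frac{at(1-\cos\phi)}{a+t}\ \ge\ \frac{t(1-\cos\phi)}{140}.
\]
Thus $|\phi|=O((\eps/t)^{1/2})$. Integrating in polar coordinates about $h$ shows that $\Gamma$ has area $O(\eps^{1/2})$.

There are at most $40L$ directed edges of length at least $\frac1{20}$. So by (\ref{couple}), or by $\Pr(X=v)\le1/n=t_0^2$ for the first endpoint when $k=1$,
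\[
\tfrac14\le2D+CLt_{k-1}^2\eps^{1/2}\le o(1)+C'\gamma^{2^k-1}\eps^{1/2},
\]
where $C,C'$ depend only on $k$. Hence $\gamma\ge(4C')^{-p_k}\eps^{-p_k/2}$. Since $p_k/2=\theta(m)-1$, this proves (c).

\subsection{Proof of Theorem \ref{T3}}

(a) In this part we work in $[0,n^{1/2}]^2$. Put $u_j=2^{2^j+j}$, and let $k$ be the first index with $u_k>n^{1/2}$. Then $k\le\log_2\log_2n$. Let $V_j$ be the set of points of $u_j\mathbb Z^2$ in the square, so that $V_k$ is a single point. By rounding coordinates down, join each city to $V_0$ and each point of $V_j$ to $V_{j+1}$. The hop-diameter is at most $2k+2$. Since $u_{j+1}/u_j^2=2^{1-j}$, the length is at most
\[
\sqrt2\,nu_0+\sum_{j<k}\frac{4n}{u_j^2}\,\sqrt2\,u_{j+1}=O(n).
\]

(b) Return to $Q$, where $L\le Cn^{1/2}$. For $S\ge1$ take
\[
t_j=n^{-1/2}\,\frac{(2S)^{2^j}}{2^{j+1}S}.
\]
Then $t_1=Sn^{-1/2}$ and $t_{j+1}=2^jSn^{1/2}t_j^2\ge2t_j$, and
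\begin{equation}\label{sum}
\frac L{nt_1}+L\sum_{j\ge1}\frac{t_j^2}{t_{j+1}}\le\frac{2C}S .
\end{equation}
Choose $S=2\exp(\log^\alpha n)$, so that $t_1\ge s$. Let $k$ be the largest integer with $(2S)^{2^k}\le n^{1/4}$. Then $k=(1-\alpha)\log_2\log n+O(1)$ and $t_k\le n^{-1/4}$. Lemma \ref{Lconf}(i), with (\ref{near}), (\ref{H2k}) and (\ref{sum}), gives $\Pr(H\le2k)\to0$. This proves (b).

\medskip
(c) Divide $Q$ into $\lceil n^{1/2}\rceil^2$ congruent cells. The events that two given cities share a cell are pairwise independent. So by Chebyshev's inequality, with probability tending to $1$, the squares of the cell counts sum to at most $3n$. Fix a configuration with this property.

A disc of radius $t\ge n^{-1/2}$ meets $O(nt^2)$ cells. By the Cauchy--Schwarz inequality, a union of such discs whose areas sum to $a$ contains $X$ with probability $O(a^{1/2})$. Use this bound in place of the coupling in Lemma \ref{Lconf}(i) and (\ref{near}). The condition $t_1\ge s$ is then not needed.

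Let $k_0$ be the largest integer with $2^{k_0}\le\frac14\log_2n$. For $1\le k\le k_0$, define $S_k\ge1$ by $(2S_k)^{2^k}=n^{1/4}$. With the radii of (b) for $S=S_k$, the bounds (\ref{H2k}) and (\ref{sum}) give
\[
\Pr(H\le2k)=O(S_k^{-1/2}+n^{-1/4})=O(S_k^{-1/2}),
\]
with constants depending only on $C$. Since $2S_{k-1}=(2S_k)^2$, these bounds have sum $O(1)$. Therefore
\[
\Ex H\ge2\sum_{k=1}^{k_0}\Pr(H>2k)\ge2k_0-O(1)=2\log_2\log n-O(1).
\]

\section{Final remarks}

\subsection{Geometry of the optimal hub density}

By uniqueness, $\rho_*$ has the symmetries of the square. The right side of (\ref{EL}) is convex in $x$. So $\rho_*$ is greatest at the center and nonincreasing along rays from it. The reason is that a central hub is cheaper to connect to all the others, and a lattice of constant density misses this saving.

\subsection{The scale of equidistribution}

The three-hop lower bound in \cite{A} allows $s_n=O(n^{3/10})$, whereas $(E_3)$ asks for $s_n=o(n^{3/10})$. The weaker hypothesis is not enough for the sharp constant. Take $s_n\sim Mn^{3/10}$, and share the cities as equally as possible among tiny clusters at the centers of the subsquares. Then $D_{s_n}\to0$. Using these centers as hubs gives length asymptotic to $\frac12c_1M^{-4}n^{13/10}$, which is below $\beta_3n^{13/10}$ for large $M$.

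\subsection{Other points on the trade-off}

For even $m$, and for average hop numbers strictly between integers, we have found the order of magnitude but not the constant. In the latter case a positive proportion of pairs need not be linked, so (\ref{linked}) fails. The designer can then choose which pairs receive the shorter routes, and we do not know whether hexagonal cells remain optimal.

\end{document}
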